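\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\bQp}{\overline{\mathbb{Q}}_p}
\newcommand{\bZp}{\overline{\mathbb{Z}}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bF}{\overline{\mathbb{F}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\br}{\overline{r}}
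\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}

\begin{document}

\title[The Breuil-M\'ezard conjecture in the split case]{The Breuil-M\'ezard conjecture for non-scalar split residual representations, via a grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Tan that the cycle form of the Breuil-M\'ezard conjecture holds for a sum of two distinct mod $p$ characters of $\Gal(\bQp/\Qp)$, for $p\geq 5$. Like theirs, it takes Pa\v{s}k\={u}nas' theorem for non-split extensions as known. The passage to the split case is done by commutative algebra in a graded subring of the deformation ring. It is the same for all pairs of characters, including $\mathbf{1}\oplus\omega$.
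\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

\begin{itemize}
\item We fix a prime $p\geq 5$, and write $I_{\Qp}\subset G_{\Qp}=\Gal(\bQp/\Qp)$ for the inertia group. All representations are continuous.

\item The cyclotomic character $\epsilon$ has Hodge-Tate weight $1$ and reduction $\omega$, and $\tilde\omega$ denotes the Teichm\"uller lift of $\omega$. Local class field theory is normalized so that $\epsilon$ restricts to the identity on $\Zp^\times$.

\item The coefficient field $E\subset\bQp$ is finite over $\Qp$ and large enough. It has integers $\cO$, uniformizer $\varpi$ and residue field $\F$. The residue field of $\bZp$ is $\bF$.

\item For a finite extension $\F'\subset\bF$ of $\F$, let $\cO'\subset\bZp$ be the corresponding unramified extension of $\cO$. The universal framed deformation ring $R^\square(\br)$ of $\br:G_{\Qp}\to\GL_2(\F')$ is taken over $\cO'$.

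\item Let $B$ be a complete noetherian local $\cO'$-algebra with residue field $\F'$. A \emph{point} of $B$ is a local $\cO'$-algebra map $B\to\cO_L\subset\bZp$, with $L/E$ finite. Recall that $B[1/p]$ is a Jacobson ring whose maximal ideals come from points. So if $B$ is reduced and $\cO$-flat, an element vanishing at all points is zero. In particular, a reduced $\cO$-flat quotient of any $B$ is determined by its points.

\item For an ideal $\fa$ of a noetherian ring $B$, put $\cZ(B/\fa)=\sum_{\fp}\ell(B_\fp/\fa B_\fp)\,\fp$, where $\fp$ runs over the primes minimal over $\fa$ and $\ell$ is the length. Cycles of a quotient of $B$ are viewed as cycles of $B$. The Hilbert-Samuel multiplicity of a local ring is written $e(\cdot)$.
\end{itemize}

\section{Introduction}

A $p$-adic Hodge type $(k,\tau,\psi)$ consists of
\begin{enumerate}
\item[-] a weight $k\in\Z_{\geq2}$,
\item[-] a smooth representation $\tau:I_{\Qp}\to\GL_2(E)$,
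\item[-] a character $\psi:G_{\Qp}\to\cO^\times$ which equals $\epsilon^{k-2}\det\tau$ on $I_{\Qp}$.
\end{enumerate}
To treat the semi-stable and crystalline cases together, we call $t=(k,\tau,\psi,*)$, with $*\in\{\mathrm{st},\mathrm{cr}\}$, simply a \emph{type}. A two-dimensional $p$-adic representation of $G_{\Qp}$ has type $t$ if it is potentially semi-stable (potentially crystalline if $*=\mathrm{cr}$), with Hodge-Tate weights $(0,k-1)$, inertial type $\tau$ and determinant $\psi\epsilon$. When a residual representation $\br$ is given, only types with $\psi\epsilon\equiv\det\br\pmod\varpi$ are considered. This is the usual convention, explicit in \cite{Pa15} and implicit in \cite{HT}.

Let $\sigma^{\rm st}(\tau)$ and $\sigma^{\rm cr}(\tau)$ be the representations of $\GL_2(\Zp)$ attached to $\tau$ by Henniart \cite{He}, normalized as in \cite{HT,Pa15} and assumed to be defined over $E$. We need only two facts about them: both have central character $\det\tau$, and $\sigma^{\rm cr}(\eta\oplus\eta)=\eta\circ\det$. For $0\leq n\leq p-1$ and $0\leq m\leq p-2$, write $a_{n,m}(t)$ for the Jordan-H\"older multiplicity of $\sigma_{n,m}=\mathrm{Sym}^n\F^2\otimes\det^m$ in the reduction of $\mathrm{Sym}^{k-2}E^2\otimes\sigma^*(\tau)$.

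On the Galois side one has the following rings, denoted in \cite{HT} by $R^{\square,\psi}(k,\tau,\br)$ and $R^{\square,\psi}_{\rm cr}(k,\tau,\br)$.

\begin{theorem}[Kisin, {\cite{Ki08}, \cite[\S1.1]{Ki09}}]\label{kisin}
For each $\br$ and each type $t$, the ring $R^\square(\br)$ has a unique reduced $\cO$-flat quotient $R^\square_t(\br)$ whose points are exactly the lifts of $\br$ of type $t$. The ring $R_t^\square(\br)[1/p]$ is zero or equidimensional of dimension $4$.
\end{theorem}

Thus all irreducible components of $R_t^\square(\br)$ have dimension $5$, and $\cZ(R_t^\square(\br)/\varpi)$ is a $4$-dimensional cycle of $R^\square(\br)$.

\begin{conjecture}[Breuil-M\'ezard, \cite{BM}]\label{conj}
Given $\br$, there exist integers $\mu_{n,m}(\br)$ such that $e(R^\square_t(\br)/\varpi)=\sum_{n,m}a_{n,m}(t)\mu_{n,m}(\br)$ for every type $t$.
\end{conjecture}

Most cases were established by Kisin \cite{Ki09}, and the refinement to cycles is due to Emerton and Gee \cite{EG14}. Using the $p$-adic local Langlands correspondence, Pa\v{s}k\={u}nas obtained the following result.

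\begin{theorem}[Pa\v{s}k\={u}nas, {\cite[Theorem 1.1]{Pa15}}]\label{pas}
Suppose that $\br:G_{\Qp}\to\GL_2(\F')$ has only scalar endomorphisms. There exist $4$-dimensional cycles $z_{n,m}(\br)$ of $R^\square(\br)$ such that, for every type $t$,
\[\cZ(R^\square_t(\br)/\varpi)=\sum_{n,m}a_{n,m}(t)\,z_{n,m}(\br).\]
\end{theorem}

In \cite{Pa15} this is stated for unframed rings; the framed ones are power series rings over them in three variables. The theorem does not apply to split representations, and the twists of $\mathbf{1}\oplus\omega$ are excluded from \cite{Ki09} as well. The gap was closed by the main theorem of Hu and Tan, which we reprove here.

\begin{theorem}[Hu-Tan, {\cite[Theorem 1.3]{HT}}]\label{main}
Let $\brho=\chi_1\oplus\chi_2$, where $\chi_1,\chi_2:G_{\Qp}\to\F^\times$ are distinct characters. There exist $4$-dimensional cycles $\cZ_{n,m}$ of $R^\square(\brho)$ such that for every type $t$, semi-stable or crystalline,
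\[\cZ(R^\square_t(\brho)/\varpi)=\sum_{n,m}a_{n,m}(t)\,\cZ_{n,m}.\]
Here $\cZ_{n,m}=\cZ(R^\square_{t_{n,m}}(\brho)/\varpi)$ for any type
\[t_{n,m}=(n+2,\ \tilde\omega^m\oplus\tilde\omega^m,\ \psi_{n,m},\ \mathrm{cr})\]
with $\psi_{n,m}\epsilon\equiv\det\brho$, and $\cZ_{n,m}=0$ if there is no such type. In particular Conjecture \ref{conj} holds for $\brho$.
\end{theorem}

The proof in \cite{HT} also uses Theorems \ref{kisin} and \ref{pas}. To reach $\mathbf{1}\oplus\omega$ from them, it proves a multiplicity formula for pseudo-deformation rings by studying a non-flat projective object in a category of $\GL_2(\Qp)$-representations. It then computes three deformation rings from a Demu\v{s}kin presentation and compares them one prime at a time. We replace all of this with the next statement, whose proof uses no representation theory of $\GL_2(\Qp)$, no pseudo-deformation ring and no equations for deformation rings.

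\begin{theorem}\label{transfer}
Let $\chi_1\neq\chi_2$ be as above, let $t_1,\dots,t_s$ be types and let $\nu_1,\dots,\nu_s\in\Z$. Suppose that
\begin{equation}\label{relation}
\sum_{i=1}^s\nu_i\,\cZ(R^\square_{t_i}(\br)/\varpi)=0
\end{equation}
whenever $\br$ is a non-split extension of one of $\chi_1,\chi_2$ by the other, over a finite extension of $\F$. Then \eqref{relation} also holds for $\br=\chi_1\oplus\chi_2$.
\end{theorem}

The idea is as follows. Conjugation by diagonal matrices acts on the deformation ring of $\brho$, and the eigenfunctions span a noetherian graded subring $A$. This ring is not local: besides $\brho$, it has closed points corresponding to non-split extensions. A lift of such an extension becomes a lift of $\brho$ when one basis vector is rescaled. For this reason a single quotient $A/I_t$ yields the deformation rings of type $t$ at all these closed points by completion. Nakayama's lemma shows that each component of $A/(I_t,\varpi)$ contains a non-split point, and its multiplicity can be read off there.

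Several ideas here come from earlier work. When $\chi_1\chi_2^{-1}\neq\omega^{\pm1}$, the split case is deduced from the non-split cases in \cite{HT} and, for all primes, in \cite{Pa17}; both use a description of the versal ring. The principle that the conjecture can be tested at one point on each component of an algebraic family is due to Emerton and Gee \cite[\S8.3]{EG23}, who implement it on their stack of $(\varphi,\Gamma)$-modules. Our rings $A$ and $A/I_t$ are elementary versions of the algebraic families of Wang-Erickson \cite[Theorems A and B]{WE}. Those are built from Cayley-Hamilton algebras, an extension of \cite{Ki08} to non-local coefficients, and formal GAGA. Adapted representations are taken from Bella\"iche and Chenevier \cite[\S1.3]{BC}, and the change of lattice goes back to Ribet \cite{Ri}. No result of \cite{HT,Pa17,EG23,WE,BC,Ri} is used in our proofs. For a different proof of Theorem \ref{main}, by patching and Colmez's functor, see Tung \cite{Tu}.

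Section \ref{sec-prep} contains two lemmas of commutative algebra. In Section \ref{sec-ad} we normalize the framing, and in Section \ref{sec-gr} we construct $A$ and identify the completions of $A/I_t$. Theorems \ref{transfer} and \ref{main} are proved in Section \ref{sec-proof}.

\section{Preparations on cycles and graded rings}\label{sec-prep}

The first lemma is the standard flat pull-back of cycles.

\begin{lemma}\label{flat}
Let $B\to B'$ be a flat map of noetherian rings, let $\fa_1,\dots,\fa_s$ be ideals of $B$, and let $\nu_i\in\Z$. Then $\sum\nu_i\cZ(B'/\fa_iB')=0$ if and only if no prime in the image of $\Spec B'$ occurs in $\sum\nu_i\cZ(B/\fa_i)$.
\end{lemma}

\begin{proof}
Let $\fP\subset B'$ be a prime lying over $\fp\subset B$, and let $\fa\subset B$ be an ideal. By going-down, $\fP$ is minimal over $\fa B'$ if and only if $\fp$ is minimal over $\fa$ and $\fP$ is minimal over $\fp B'$. In that case, tensoring a composition series gives
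\[\ell(B'_\fP/\fa B'_\fP)=\ell(B_\fp/\fa B_\fp)\,\ell(B'_\fP/\fp B'_\fP).\]
So the coefficient of $\fP$ in the first sum equals that of $\fp$ in the second, multiplied by that of $\fP$ in $\cZ(B'/\fp B')$. For each $\fp$ in the image, the last factor is positive for some $\fP$ over $\fp$.
\end{proof}

The second lemma will produce the non-split points. We write $B_{\pm1}=B_1\cup B_{-1}$.

\begin{lemma}\label{graded}
Let $B=\bigoplus_{n\in\Z}B_n$ be a reduced graded $\cO$-algebra, generated over $B_0$ by finitely many elements of $B_{\pm1}$. Assume that $B_0$ is noetherian and local, with maximal ideal $\fn\ni\varpi$ and residue field $\F$. Let $\fp$ be a prime minimal over $\varpi B$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] some $\cO$-algebra map $x:B\to\bF$ kills $\fp$ and $\fn$, but not all of $B_{\pm1}$;
\item[(ii)] some non-zero element of $B$ annihilates $B_{\pm1}$.
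\end{enumerate}
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{nak}
\text{if all elements of $B_{\pm1}$ are nilpotent modulo $\fn B$, then $B_{\pm1}=0$.}
\end{equation}
Indeed, for $N>0$ the $B_0$-module $B_N$ is spanned by the finitely many $N$-fold products of generators of degree $1$. For large $N$ the hypothesis gives $B_N=\fn B_N$, so $B_N=0$ by Nakayama's lemma. As $B$ is reduced, $B_1=0$. The same argument gives $B_{-1}=0$. The residue field of $B_0$ plays no role in \eqref{nak}.

Suppose that $B_{\pm1}\not\subset\fp$. The prime $\fp$ is homogeneous, being minimal over a homogeneous ideal. By \eqref{nak} applied to $B/\fp$, some element of $B_{\pm1}$ is not nilpotent in $B/(\fp+\fn B)$. This is a finitely generated $\F$-algebra, so the Nullstellensatz gives (i).

Suppose that $B_{\pm1}\subset\fp$, so that $B_n\subset\fp$ for all $n\neq0$. Put $S=B_0\smallsetminus\fp$, and let $f\in B_{\pm1}$. By minimality of $\fp$, we have $hf^N\in\varpi B$ for some $h\notin\fp$ and $N>0$. The degree zero part $h_0$ of $h$ lies in $S$, and comparing degrees gives $h_0f^N\in\varpi B$. Thus $f$ is nilpotent modulo $\varpi$ in the reduced graded ring $S^{-1}B$. The degree zero part of this ring is local, with $\varpi$ in its maximal ideal. By \eqref{nak}, $B_{\pm1}$ maps to zero in $S^{-1}B$. Since $B_1$ and $B_{-1}$ are finite over $B_0$, one element of $S$ annihilates both, which gives (ii).
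\end{proof}

\section{The adapted deformation rings}\label{sec-ad}

From now on $\brho=\smatr{\chi_1}00{\chi_2}$ with $\chi_1\neq\chi_2$. Choose $g_0\in G_{\Qp}$ with $\chi_1(g_0)\neq\chi_2(g_0)$, and call a matrix representation $r$ \emph{adapted} if $r(g_0)$ is diagonal.

\subsection{Comparison with the framed rings}

Let $\br:G_{\Qp}\to\GL_2(\F')$ satisfy $\br(g_0)=\brho(g_0)$. Its adapted lifts are represented by the quotient $R^{\ad}(\br)$ of $R^\square(\br)$ by the two off-diagonal entries of the universal matrix at $g_0$. Let $R_t(\br)$ be the quotient of $R^{\ad}(\br)$ by the ideal of elements vanishing at all points of type $t$. It is reduced and $\cO$-flat.

\begin{lemma}\label{slice}
There is an isomorphism $R^\square(\br)\cong R^{\ad}(\br)\llbracket u,v\rrbracket$ which induces $R^\square_t(\br)\cong R_t(\br)\llbracket u,v\rrbracket$ for every $t$. The points of $R_t(\br)$ are exactly the adapted lifts of type $t$, and every irreducible component of $R_t(\br)$ has dimension $3$.
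\end{lemma}

\begin{proof}
Let $r$ be a lift of $\br$ to a complete local ring $B$. By Hensel's lemma, $B^2$ is the direct sum of two eigenlines of $r(g_0)$ lifting the coordinate axes. Hence $r=hr'h^{-1}$ for a unique adapted lift $r'$ and a unique $h=\smatr1uv1$ with $u,v\in\fm_B$. This gives the first isomorphism.

A point $(r',u,v)$ has type $t$ exactly when $r'$ does. A power series over $\cO_L$ that vanishes on the open unit polydisc is zero. So an element of $R^{\ad}(\br)\llbracket u,v\rrbracket$ vanishes at all points of type $t$ if and only if each of its coefficients does. This gives the second isomorphism, and the rest follows from Theorem \ref{kisin}.
\end{proof}

\subsection{The diagonal locus}

Diagonal lifts of a given type are too few to fill a component. We use this in the following form.

\begin{lemma}\label{diag}
No non-zero element of $R_t(\brho)$ annihilates all off-diagonal entries of the universal adapted lift.
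\end{lemma}

\begin{proof}
Suppose that $f\neq0$ does. As $R_t(\brho)$ is reduced, some minimal prime $\fq$ does not contain $f$. Then $D=R_t(\brho)/\fq$ is an $\cO$-flat domain of dimension $3$, over which the universal lift has the form $\smatr{\alpha}00{\beta}$.

Write $t=(k,\tau,\psi,*)$ and let $N$ be the order of $\tau(I_{\Qp})$. At each point of $D$, the character $\alpha$ is a summand of a representation of type $t$. On $I_{\Qp}$ it is therefore $1$ or $\epsilon^{k-1}$ times a character of order dividing $N$. So the identities
\[\alpha\beta=\psi\epsilon,\qquad \bigl(\alpha(g)^N-1\bigr)\bigl(\alpha(g)^N-\epsilon(g)^{(k-1)N}\bigr)=0\quad(g\in I_{\Qp})\]
hold at all points, and hence in $D$.

Let $\phi\in G_{\Qp}$ lift Frobenius, let $\lambda\in\cO$ lift $\chi_1(\phi)$, and let $\fP$ be a prime of $D$ containing $\varpi$ and $\alpha(\phi)-\lambda$. The ring $D/\fP$ is a local domain of characteristic $p$. In it, $\alpha(g)\chi_1(g)^{-1}$ for $g\in I_{\Qp}$ is a root of unity congruent to $1$ modulo the maximal ideal, so it equals $1$. Since $\phi$ and $I_{\Qp}$ generate $G_{\Qp}$ topologically, we get $\alpha=\chi_1$ modulo $\fP$, and then $\beta=\chi_2$. By the universal property, the surjection $R^{\ad}(\brho)\to D/\fP$ factors through $\F$, so $\fP$ is maximal. Krull's height theorem now gives $\dim D\leq2$, a contradiction.
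\end{proof}

\section{The graded deformation ring}\label{sec-gr}

\subsection{The ring $A$}

Let $X$ be the set of points of $R^{\ad}(\brho)$, viewed as adapted lifts of $\brho$. It contains the Teichm\"uller lift of $\brho$. Let $R$ be the image of $R^{\ad}(\brho)$ in the ring of functions $X\to\bZp$, and let $\rho=(\rho_{ij}):G_{\Qp}\to\GL_2(R)$ be the universal representation. Then $R_t(\brho)=R/J_t$, where $J_t$ is the ideal of functions vanishing on the set $X_t\subset X$ of lifts of type $t$.

For $z\in\bQp^\times$ and a matrix representation $r$, put $r^z=\smatr z001\,r\,\smatr z001^{-1}$. This multiplies $r_{12}$ by $z$ and $r_{21}$ by $z^{-1}$. The group $\bZp^\times$ acts in this way on $X$ and preserves each $X_t$. For $n\in\Z$, define a closed $\cO$-submodule of $R$ by
\[A_n=\{f\in R:\ f(r^z)=z^nf(r)\text{ for all }r\in X,\ z\in\bZp^\times\},\]
and put
\[A=\sum_{n\in\Z}A_n\subset R,\qquad I_t=J_t\cap A.\]
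Then $A$ is a subring of $R$. We have $\rho_{ij}(g)\in A_{j-i}$, so $\rho$ takes values in $\GL_2(A)$.

By the universal property, the matrix entries generate $R$ topologically. We may therefore choose finitely many elements $b_j,c_l,d_i\in\fm_R$ such that every element of $R$ is a power series in them over $\cO$. We take each $b_j$ of the form $\rho_{12}(g)$, each $c_l$ of the form $\rho_{21}(g)$, and each $d_i$ to be a diagonal entry minus a constant.

\begin{lemma}\label{A}
\begin{enumerate}
\item[(i)] The sum $A=\bigoplus A_n$ is direct and $I_t$ is homogeneous. A lift $r\in X$ has type $t$ if and only if $I_t$ vanishes at $r$.
\item[(ii)] The ring $A_0$ is a complete noetherian local $\cO$-algebra with residue field $\F$, topologically generated by the $d_i$ and the $b_jc_l$. Its maximal ideal is $\fm_0=A_0\cap\fm_R$. Each $A_n$ is a finite $A_0$-module, and $A=A_0[b_j,c_l]$.
\end{enumerate}
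\end{lemma}

\begin{proof}
(i) Give $b_j,c_l,d_i$ the weights $1,-1,0$. Write $f\in R$ as a power series and collect the monomials of equal weight. This gives an expansion
\begin{equation}\label{expansion}
f=\sum_{n\in\Z}f_n,\qquad f_n\in A_n,\quad f_n\to0\ \text{ as }|n|\to\infty.
\end{equation}
We claim that if $f$ vanishes on a $\bZp^\times$-stable subset $Y\subset X$, then so do all terms of any expansion \eqref{expansion}. For $r\in Y$ we have $\sum_n f_n(r)z^n=0$ for all $z\in\bZp^\times$. If some $f_n(r)$ were non-zero, we could divide by one of largest absolute value and reduce to $\bF$. The result would be a non-zero Laurent polynomial vanishing on $\bF^\times$, which is impossible.

Taking $Y=X$ shows that \eqref{expansion} is unique, so the sum of the $A_n$ is direct. Taking $Y=X_t$ shows that $f_n\in I_t$ whenever $f\in J_t$. Hence $I_t$ is homogeneous and has the same zeros in $X$ as $J_t$. By Lemma \ref{slice}, these are the lifts of type $t$.

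(ii) By uniqueness, $A_n$ consists of the sums of power series all of whose monomials have weight $n$. A monomial of weight $0$ is a monomial in the $d_i$ and the $b_jc_l$. So $A_0$ is the image of a power series ring over $\cO$ whose variables map to these elements. For $n>0$, a monomial of weight $n$ (resp.\ $-n$) is a monomial of weight $0$ times a product of $n$ of the $b_j$ (resp.\ $c_l$). The remaining assertions follow.
\end{proof}

\subsection{The completions of $A/I_t$}

A \emph{residual point} of $A$ is an $\cO$-algebra map $x:A\to\bF$ that kills $\fm_0$. Its image is a finite field $\F'$, by Lemma \ref{A}(ii). Put $\brho_x=x\circ\rho:G_{\Qp}\to\GL_2(\F')$. This representation is adapted and has diagonal entries $\chi_1,\chi_2$. It is upper or lower triangular, because $\rho_{12}(g)\rho_{21}(g')\in\fm_0$ for all $g,g'$. The map $x_0:A\subset R\to\F$ is a residual point with $\brho_{x_0}=\brho$.

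Let $\widehat A_x$ be the completion of $A$ at the maximal ideal $\Ker x$. It has residue field $\F'$, and so is an $\cO'$-algebra by Hensel's lemma. The modules $A_n$ are compact for the $\fm_0$-adic topology and embed continuously in $R$, so this topology is the one induced from $R$. They also map continuously to $\widehat A_x$. Hence $\rho$ gives a continuous adapted lift of $\brho_x$ to $\widehat A_x$, classified by a map
\[\pi_x:R^{\ad}(\brho_x)\longrightarrow\widehat A_x.\]

\begin{proposition}\label{completion}
The map $\pi_x$ is surjective, and for every type $t$ it induces an isomorphism $R_t(\brho_x)\cong\widehat A_x/I_t\widehat A_x$.
\end{proposition}

\begin{proof}
The image of $\pi_x$ is closed and contains the $b_j,c_l,d_i$. By Lemma \ref{A}(ii) it contains the image of $A$, which is dense. So $\pi_x$ is surjective.

The ring $A/I_t\subset R_t(\brho)$ is reduced and $\cO$-flat. It is excellent, being of finite type over $A_0$, so its completions at maximal ideals are reduced \cite[\S32]{Ma}. Thus $\widehat A_x/I_t\widehat A_x$ is a reduced $\cO$-flat quotient of $R^{\ad}(\brho_x)$, possibly zero. It remains to show that its points are the adapted lifts of type $t$.

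Let $r:G_{\Qp}\to\GL_2(\cO_L)$ be any point of $R^{\ad}(\brho_x)$, and let $\varpi_L$ be a uniformizer of $L$. Take $z=\varpi_L^{1/2}$ if $\brho_x$ is upper triangular, and $z=\varpi_L^{-1/2}$ otherwise. All off-diagonal entries of $r^z$ then have positive valuation, so $r^z\in X$. Define an $\cO$-algebra map $y:A\to L(z)$ by
\[y(f)=z^{-n}f(r^z)\qquad(f\in A_n).\]
It carries $\rho$ to $r$, and its restriction to $A_0$ is a local map to $\cO_{L(z)}$. Since $A=A_0[b_j,c_l]$, the map $y$ takes values in $\cO_{L(z)}$ and reduces to $x$. It therefore extends to a point of $\widehat A_x$, whose composite with $\pi_x$ is $r$.

Consequently $r$ factors through $\widehat A_x/I_t\widehat A_x$ if and only if $y(I_t)=0$. As $I_t$ is homogeneous, this says that $I_t$ vanishes at $r^z$. By Lemma \ref{A}(i), it holds exactly when $r^z$ has type $t$. Finally, $r$ and $r^z$ are isomorphic over $L(z)$, so one has type $t$ if and only if the other does.
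\end{proof}

\section{Proof of the Breuil-M\'ezard conjecture in the split case}\label{sec-proof}

\subsection{From non-split to split representations}

\begin{proposition}\label{nonsplit}
Let $t$ be a type and let $\fp\subset A$ be a prime minimal over $(I_t,\varpi)$. There is a residual point $x$ with $\fp\subset\Ker x$ such that $\brho_x$ is non-split.
\end{proposition}

\begin{proof}
By Lemma \ref{A}, we may apply Lemma \ref{graded} to $B=A/I_t\subset R_t(\brho)$. Alternative (ii) is excluded by Lemma \ref{diag}. So some residual point $x$ kills $\fp$ but not $A_{\pm1}$. Then $x$ is non-zero on some $b_j$ or $c_l$, and $\brho_x$ is not diagonal. If $\brho_x$ were the sum of two stable lines, these would be the eigenlines of $\brho_x(g_0)$, which are the coordinate axes. Hence $\brho_x$ is non-split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Consider the following cycle of $A$:
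\[\cC=\sum_i\nu_i\,\cZ\bigl(A/(I_{t_i},\varpi)\bigr).\]
Let $x$ be a residual point. By Lemma \ref{slice} and Proposition \ref{completion}, the ring $\widehat A_x\llbracket u,v\rrbracket$ is a quotient of $R^\square(\brho_x)$, and its further quotient by $(I_t,\varpi)$ is $R_t^\square(\brho_x)/\varpi$ for every $t$. The map $A\to\widehat A_x\llbracket u,v\rrbracket$ is flat, and its image on spectra is the set of primes contained in $\Ker x$. By Lemma \ref{flat},
\begin{equation}\label{criterion}
\text{\eqref{relation} holds for $\brho_x$}\iff\text{no prime contained in $\Ker x$ occurs in $\cC$.}
\end{equation}

A prime occurring in $\cC$ is minimal over some $(I_{t_i},\varpi)$. By Proposition \ref{nonsplit}, it lies in $\Ker x$ for some $x$ with $\brho_x$ non-split. This contradicts \eqref{criterion} and the hypothesis. Hence $\cC=0$, and \eqref{criterion} for $x=x_0$ gives \eqref{relation} for $\brho$.
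\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
A type $t_{n,m}$ as in the statement exists if and only if $\det\brho|_{I_{\Qp}}=\omega^{n+2m+1}$. Let $W$ be the set of such pairs $(n,m)$. Choose one $t_{n,m}$ for each of them, and define the cycles $\cZ_{n,m}$ as in the statement.

Let $t$ be any type. Comparing central characters shows that $a_{n,m}(t)=0$ for $(n,m)\notin W$. Let $\br$ be a non-split extension as in Theorem \ref{transfer}. Since $\chi_1\neq\chi_2$, it has only scalar endomorphisms, so Theorem \ref{pas} applies to it. The representation $\mathrm{Sym}^nE^2\otimes(\tilde\omega^m\circ\det)$ attached to $t_{n,m}$ reduces to $\sigma_{n,m}$. Hence $z_{n,m}(\br)=\cZ(R^\square_{t_{n,m}}(\br)/\varpi)$ for $(n,m)\in W$, and therefore
\[\cZ(R^\square_t(\br)/\varpi)-\sum_{(n,m)\in W}a_{n,m}(t)\,\cZ(R^\square_{t_{n,m}}(\br)/\varpi)=0.\]
The coefficients of this relation do not depend on $\br$. By Theorem \ref{transfer} it holds for $\brho$, and this is the required identity of cycles. Taking for $t$ another choice of $t_{n,m}$ shows that $\cZ_{n,m}$ does not depend on $\psi_{n,m}$.

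Finally, extend $\fp\mapsto e(R^\square(\brho)/\fp)$ linearly to $4$-dimensional cycles. By \cite[Theorem 14.7]{Ma}, this map sends $\cZ(R_t^\square(\brho)/\varpi)$ to $e(R_t^\square(\brho)/\varpi)$. So Conjecture \ref{conj} holds for $\brho$, with $\mu_{n,m}(\brho)$ the image of $\cZ_{n,m}$.
\end{proof}

\begin{remark}
As in \cite{HT}, this completes the proof of Conjecture \ref{conj} for $p\geq5$. For $\F$ large enough, a representation covered by neither Theorem \ref{pas} nor Theorem \ref{main} has scalar semi-simplification. That case is due to Kisin \cite{Ki09}; see also \cite[Theorem 1.1]{Sa}.
\end{remark}

\end{document}
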